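\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathbf c_f}
\newcommand{\hG}{\widehat G}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bl}{{\boldsymbol\lambda}}
\DeclareMathOperator{\Sh}{Sh}
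\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Multiplicities of chimney shadows]{Multiplicities of chimney shadows\\ via closed chains of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the galleries of a given type which are positively folded with respect to a chimney and end in a given alcove. We first obtain a recursion for these multiplicities. We then show that, outside a bounded neighborhood of finitely many hyperplanes, the polynomial which counts the galleries by their folds equals a logarithmic Hirzebruch genus of a space of closed chains of flags for the Langlands dual group. For generic alcoves it follows that the multiplicity is asymptotic to the volume of a space of triangles of Hermitian elements with prescribed side lengths and Weyl group valued angles. We also obtain a closed formula for the dimension of the corresponding double coset intersection in the affine flag variety, and an asymptotic formula for its number of top-dimensional components.
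\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Triangles in an affine building whose vertices are special are governed by the Langlands dual group. Their side lengths obey the same inequalities as the spectra of three Hermitian elements with sum zero, and the top-dimensional families of such triangles are counted by tensor product multiplicities \cite{Klyachko,KLM}. Less is known when the vertices are replaced by alcoves. This is the case needed for the affine flag variety, where intersections of Iwahori orbits with orbits of the groups $I_P$ control affine Deligne--Lusztig varieties \cite{GHKR}.

Mili\'cevi\'c, Naqvi, Schwer, and Thomas \cite{MNST} parameterized these intersections by galleries which are positively folded with respect to a chimney. They gave a recursion for the set of end-simplices of such galleries, called the shadow. They left open the problem of determining how many galleries end in each simplex, and of interpreting this multiplicity algebraically.

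In this paper we address both parts of that problem. Theorem~\ref{thm:recursion} adds multiplicities to the recursion. Our main result, Theorem~\ref{thm:main}, expresses them through the geometry of the dual group. Theorem~\ref{thm:generic} then gives their size, together with the dimension of the double coset intersection, for generic alcoves.

\subsection{Shadows with multiplicities}

Let $\Phi$ be a reduced irreducible root system of rank $n$, with $N$ positive roots, Weyl group $W_0$, and coroot lattice $R^\vee$. Let $W=R^\vee\rtimes W_0$, and write $\mathbf x=x\fa$, where $\fa$ is the base alcove. Given $J\subseteq\{1,\dots,n\}$, fix a dominant $\varpi\in R^\vee$ which is orthogonal to the simple root $\alpha_j$ exactly when $j\in J$. For $y\in W$, the \emph{strip} of the $(J,y)$-chimney is the image under $y$ of the region where $0\le\alpha\le 1$ for all $\alpha\in\Phi_J^+$. The chimney selects, for each wall, the side which contains $yt^{-k\varpi}\fa$ for all large $k$. A fold is \emph{positive} if it takes place on the other side.

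Fix a reduced word for $x\in W$, and put
\[
m_{J,y}(x,z)=\sum_\gamma \xi^{\#\{\text{folds of }\gamma\}}\ \in\ \Z[\xi].
\]
The sum runs over the positively folded galleries of this type from $\fa$ to $\mathbf z$. The value at $\xi=1$ is the \emph{multiplicity} of $\mathbf z$ in the shadow $\Sh_{J,y}(\mathbf x)$.

\begin{thm}\label{thm:recursion}
The polynomial $m_{J,y}(x,z)$ does not depend on the reduced word. Let $H$ be a wall supporting a facet of the strip, with the strip and $\fa$ on the same side of $H$, and let $r_H$ be the reflection in $H$. Then
\[
m_{J,r_Hy}(x,z)=
\begin{cases}
m_{J,y}(x,z)+\xi\, m_{J,y}(x,r_Hz)&\text{if $\mathbf z$ is on the same side of $H$ as $\fa$,}\\
m_{J,y}(x,z)&\text{otherwise.}
\end{cases}
\]
\end{thm}

This is a short consequence of the standard relation between folded galleries and Hecke algebras \cite{Deodhar,Ram}.

\subsection{Algebraic interpretation of multiplicities}\label{sec:introMain}

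The alcoves $\fa$ and $\mathbf z$ and an alcove far along the chimney determine a triangle, with sides
\begin{equation}\label{eq:triple}
x_1=t^{k\varpi}y^{-1},\qquad x_2=x,\qquad x_3=z^{-1}yt^{-k\varpi}.
\end{equation}
Throughout, $k$ is sufficiently large in terms of $x,y,z$, and the index $i$ is read modulo $3$. Write $x_i=u_it^{\lambda_i}w_i^{-1}$ with $u_i,w_i\in W_0$ and $\lambda_i$ dominant. This expression is unique if $\lambda_i$ is regular. Otherwise we use any \emph{presentation} in the sense of Section~\ref{sec:presentations}. We regard $\bl=(\lambda_1,\lambda_2,\lambda_3)$ as the side lengths of the triangle, and
\[
b_i=w_i^{-1}u_{i+1}\in W_0
\]
as its exterior angles. Put $l=\ell(b_1)+\ell(b_2)+\ell(b_3)$, and concatenate reduced words for $b_1,b_2,b_3$ to a word $(s_1,\dots,s_l)$. The word for $b_i$ describes a walk in $W_0$ from $w_i$ to $u_{i+1}$. Call a letter \emph{negative} if the length decreases at that step.

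Let $\hG$ be the simply connected complex group with root system $\Phi^\vee$, and let $\cB$ be its flag variety. A \emph{closed chain} is a sequence of flags $f_0,f_1,\dots,f_l=f_0$ such that $f_{j-1}$ and $f_j$ are equal or in relative position $s_j$. Its \emph{corners} are
\[
f^1=f_0,\qquad f^2=f_{\ell(b_1)},\qquad f^3=f_{\ell(b_1)+\ell(b_2)}.
\]
Let $\cL_\bl$ be the line bundle with weight $\lambda_i$ at the corner $f^i$. Let $\cM$ be the quotient stack by $\hG$ of the space of closed chains whose corners are stable for $\cL_\bl$. The loci $f_{j-1}=f_j$ make up a divisor $D$ in $\cM$, and we write $D^-$ for the part coming from negative letters.

Two numbers measure distance from the walls. For dominant $\lambda$, let $\reg(\lambda)=\min_j\langle\alpha_j,\lambda\rangle$. Let $\gap(\bl)$ be the least absolute value of the \emph{Horn forms}
\[
\langle\omega,\ a_1\lambda_1+a_2\lambda_2+a_3\lambda_3\rangle,
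\]
where $\omega$ is a fundamental weight of $\Phi$ and $a_1,a_2,a_3\in W_0$.

\begin{thm}\label{thm:main}
There is a constant $\delta_0$, depending only on $\Phi$, with the following property. If $\reg(\lambda_2)\ge\delta_0$ and $\gap(\bl)\ge\delta_0$, then $\cM$ is empty or a smooth proper Deligne--Mumford stack of dimension $d=l-2N-n$, the divisor $D$ has simple normal crossings, and for $\xi=v-v^{-1}$ we have
\begin{equation}\label{eq:main}
m_{J,y}(x,z)=\xi^n\sum_{p=0}^d(-1)^p\,v^{d-2p}\,
\chi\bigl(\cM,\ \Omega^p(\log D)\otimes\cL_\bl(-D^-)\bigr).
\end{equation}
\end{thm}

The formula is exact, and it applies to every chimney. The sum is a twisted logarithmic form of Hirzebruch's genus \cite{Hirzebruch}. Only finitely many triples $(\cM,D,D^-)$ occur for a given root system. Proposition~\ref{prop:trace} gives a less geometric formula which needs no condition on $\gap(\bl)$.

\subsection{Generic alcoves and double cosets}

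A flag $f$ and a dominant weight $\lambda$ determine a Hermitian element $A(f,\lambda)$ of the Lie algebra $\hg$, with spectrum $\lambda$ and eigenflag $f$. A \emph{Hermitian triangle} is a triple of flags such that
\[
A(f^1,\lambda_1)+A(f^2,\lambda_2)+A(f^3,\lambda_3)=0
\]
and each pair $(f^i,f^{i+1})$ is in relative position $b_i$. It is \emph{integral} if its stabilizer in $\hG$ acts trivially on the fiber of $\cL_\bl$. Similarly, a connected component of $\cM$ is \emph{integral} if its generic stabilizer acts trivially on $\cL_\bl$. Let $\vol(\bl)$ be the sum of the intersection numbers $\cL_\bl^d/d!$ on the coarse spaces of the integral components. Up to normalization, this is the symplectic volume of the corresponding space of Hermitian triangles.

We say that the data are \emph{$\delta$-generic} if:
\begin{enumerate}
\item[(G1)] $\gap(\bl)$, $\reg(\lambda_2)$, and $\reg(\lambda_3)$ are at least $\delta$; and
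\item[(G2)] each $\langle\alpha_j,\lambda_1\rangle$ is $0$ or at least $\delta$, and $b_1$ is shortest in $W_{\lambda_1}b_1$, where $W_{\lambda_1}$ is the stabilizer of $\lambda_1$ in $W_0$.
\end{enumerate}
Condition (G2) holds if $\fa$ is far from $yH_{\alpha,0}$ for all $\alpha\in\Phi_J$. It can also be arranged whenever the strip contains $\fa$, and every other chimney is reached from one of these by Theorem~\ref{thm:recursion}; see Lemma~\ref{lem:base}. For a fixed chimney, (G1) excludes only those $(x,z)$ whose translation parts lie within a bounded distance of finitely many hyperplanes.

Now let $G$ be a split group with root system $\Phi$ over $\overline{\mathbb F}_q((t))$, and let $P$ be the standard parabolic subgroup of type $J$. With $I$ and $I_P$ as in \cite{MNST}, put
\[
Y_{J,y}(x,z)=\bigl(IxI\cap (I_P)^yzI\bigr)/I .
\]

\begin{thm}\label{thm:generic}
There is a constant $\delta_1$, depending only on $\Phi$, such that the following holds for $\delta$-generic data with $\delta\ge\delta_1$. The alcove $\mathbf z$ lies in $\Sh_{J,y}(\mathbf x)$, equivalently $Y_{J,y}(x,z)\neq\emptyset$, if and only if an integral Hermitian triangle exists. In that case:
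\begin{enumerate}
\item $\dim Y_{J,y}(x,z)=\frac12\bigl(\ell(x)+\ell(x_3)-\ell(x_1)+\ell(b_1)+\ell(b_2)+\ell(b_3)\bigr)-N$;
\item the multiplicity of $\mathbf z$ and the number of top-dimensional irreducible components of $Y_{J,y}(x,z)$ are both $\vol(\bl)\,(1+O(\delta^{-1}))$, with an implied constant depending only on $\Phi$.
\end{enumerate}
In type $\tilde A_n$, every Hermitian triangle for such data is integral.
\end{thm}

Several limiting cases were known. The coefficient of $\xi^N$ is related to tensor product multiplicities by work of Lusztig \cite{LusztigSing} and Xi \cite{Xi}. Under our hypotheses this coefficient is nonzero only if all three $b_i$ equal the longest element $w_0$, and Theorem~\ref{thm:main} treats all angles and all coefficients. For $J=\emptyset$, Schremmer \cite{Schremmer} describes the intersections by paths in the double Bruhat graph. For special vertices, the comparison with Hermitian triangles is due to Kapovich, Leeb, and Millson \cite{KLM}, and its version for Levi subgroups to Haines, Kapovich, and Millson \cite{HKM}.

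The proof has three steps. We first show that, once one side of the triangle is long, the standard trace on the Hecke algebra agrees to high order with a trace built from Macdonald's spherical measure. We then compute the second trace in Lusztig's action of the Hecke algebra on equivariant $K$-theory \cite{LusztigK}. The link between this action and logarithmic forms on Bott--Samelson varieties is familiar from motivic Chern classes \cite{AMSS}. Finally, Teleman's quantization theorem \cite{Teleman} allows us to discard the unstable chains, which include all the singular ones. Closed chains of flags also appear as moduli spaces attached to braid closures \cite{STZ}.

These results do not settle every case. When $x$ is close to a wall of its Weyl chamber, we have in general only the recursion. When $\gap(\bl)$ is small, we have the formula of Proposition~\ref{prop:trace} and an upper bound for the dimension, but no criterion for nonemptiness. In particular we make no claim about the simply laced saturation conjecture, which is known in types $A$ and $D$ \cite{KT,OpenAI}.

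\subsection{Examples}

Section~\ref{sec:examples} works out type $\tilde A_2$, and shows that in type $\tilde C_2$ the integrality condition produces holes of positive density in alcove shadows.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{MNST} for alcoves, galleries, and chimneys. Constants denoted $c$ or $C$ are positive and depend only on $\Phi$.

\subsection{The affine Hecke algebra}\label{sec:hecke}

Let $P^\vee$ be the coweight lattice. Let $\cH$ be the Hecke algebra of $P^\vee\rtimes W_0$ over $\Q((v^{-1}))$, with standard basis $T_x$ and relations $T_s^2=1+\xi T_s$, where $\xi=v-v^{-1}$. The \emph{degree} of a scalar is the highest power of $v$ occurring in it. The linear form given by $\tau(T_x)=\delta_{x,1}$ is a trace, and $\tau(T_xT_{x'})=\delta_{xx',1}$. By \cite[Theorem 7.2]{LusztigCells},
\begin{equation}\label{eq:bound}
\deg\tau(T_{x}T_{x'}T_{x''})\le N\qquad\text{for all }x,x',x''\in W.
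\end{equation}

The Bernstein elements $X^\lambda$, which equal $T_{t^\lambda}$ for dominant $\lambda$, span a copy $R$ of the group algebra of $P^\vee$. The center of $\cH$ is $R^{W_0}$. Let $e$ be the idempotent of the finite Hecke algebra with $T_se=ve$ for all simple $s\in W_0$. Then $e\cH e=R^{W_0}e$, and $\cH e=Re$ makes $R$ a faithful $\cH$-module. To describe this module, let $s\in W_0$ be the reflection in a simple root $\alpha$, and let
\[
\pi_s(\varphi)=\frac{\varphi-X^{-\alpha^\vee}s\varphi}{1-X^{-\alpha^\vee}}
\]
be the Demazure operator. Let $\pi:R\to R^{W_0}$ be the Demazure operator of $w_0$, and put $\theta=\prod_{\alpha\in\Phi^+}(1-v^{-2}X^{-\alpha^\vee})$. Then
\begin{equation}\label{eq:action}
T_s\varphi=\pi_s\bigl((v-v^{-1}X^{-\alpha^\vee})\varphi\bigr)-v^{-1}\varphi,
\qquad
e\varphi=\frac{\pi(\theta\varphi)}{\sum_{w\in W_0}v^{-2\ell(w)}}.
\end{equation}
See \cite{LusztigK,NelsenRam} for these facts.

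We regard elements of $R^{W_0}$ as characters of $\hG$, and write $\langle\varphi\rangle$ for the multiplicity of the trivial character in $\varphi$. Let $\Delta=\prod_{\alpha\in\Phi}(1-v^{-2}X^{\alpha^\vee})$, and expand $\Delta^{-1}$ in powers of $v^{-2}$. Macdonald's Plancherel formula \cite[Chapter V]{Macdonald} says that
\begin{equation}\label{eq:macdonald}
\tau(\varphi e)=v^{-2N}\langle\varphi\,\Delta^{-1}\rangle\qquad\text{for }\varphi\in R^{W_0}.
\end{equation}

\subsection{Equivariant $K$-theory}

Identify $K_{\hG}(\cB)$ with $\Z[P^\vee]$, so that $X^\lambda$ is the class of a line bundle $\cL_\lambda$ which is ample for regular dominant $\lambda$. Then $\pi$ is the equivariant Euler characteristic. The operator $\pi_s$ is pushforward followed by pullback along the $\mathbb P^1$-fibration of type $s$, whose relative cotangent bundle is $\cL_{-\alpha^\vee}$. The ring $\Z[P^\vee]$ is free over its $W_0$-invariants, and it has bases $(\varphi_j)$ and $(\varphi_j')$ such that
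\begin{equation}\label{eq:dual}
\pi(\varphi_j\varphi'_{j'})=\delta_{jj'},\qquad
[\cO_{\mathrm{diag}}]=\sum_j\varphi'_j\boxtimes\varphi_j\ \text{ in }K_{\hG}(\cB\times\cB);
\end{equation}
see \cite[Section 1]{KL} or \cite[Sections 5.6 and 6.1]{CG}.

\subsection{Stability}\label{sec:stability}

Fix a triple of flags and a Borel subgroup. The Hilbert--Mumford weight of the triple for $\cL_\bl$ is a linear function of a dominant one-parameter subgroup, and its value at each fundamental weight of $\Phi$ is, up to sign, a Horn form. Hence if $\gap(\bl)>0$, then semistable triples are stable, and the stable locus $U\subseteq\cB^3$ depends only on the signs of the Horn forms. In particular $U$ does not change if $\bl$ is replaced by a nearby regular triple. So stabilizers in $U$ are finite, and $[U/\hG]$ is a proper Deligne--Mumford stack.

For a regular triple $\bl'$, the unstable locus has a Kempf--Ness stratification \cite{Kirwan}. Each stratum is indexed by a nonzero dominant vector
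\begin{equation}\label{eq:beta}
\beta=A(f^1,\lambda'_1)+A(f^2,\lambda'_2)+A(f^3,\lambda'_3)
\end{equation}
which commutes with the three summands. The stratum retracts onto a locus $Z_\beta$ fixed by $\beta$. We choose signs so that $\beta$ acts on $\cL_{\bl'}|_{Z_\beta}$ with weight $|\beta|^2$.

\begin{thm}[{\cite[Section 2]{Teleman}; see also \cite[Theorem 3.29]{HL}}]\label{thm:teleman}
Let $E$ be an equivariant vector bundle on $\cB^3$. If, for every unstable stratum, all weights of $\beta$ on $E|_{Z_\beta}$ are positive, then restriction gives $H^*(\cB^3,E)^{\hG}\cong H^*(U,E)^{\hG}$.
\end{thm}

\section{A recursion for multiplicities}\label{sec:recursion}

In this section we translate gallery counts into the Hecke algebra, prove Theorem~\ref{thm:recursion}, and introduce presentations.

\subsection{Galleries and structure constants}

\begin{lemma}\label{lem:galleries}
Let $a\in W$, and suppose that $\mathbf a$ lies on the side selected by the $(J,y)$-chimney of every wall which meets an alcove at distance at most $\ell(x)$ from $\fa$. Then
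\[
T_{a^{-1}}T_x=\sum_{z\in W}m_{J,y}(x,z)\,T_{a^{-1}z}.
\]
In particular $m_{J,y}(x,z)=\tau(T_{x_1}T_{x_2}T_{x_3})$ for the triple \eqref{eq:triple}.
\end{lemma}

\begin{proof}
Let $g\in W$ and let $s$ be a simple reflection. If $\ell(a^{-1}gs)>\ell(a^{-1}g)$, then $T_{a^{-1}g}T_s=T_{a^{-1}gs}$. Otherwise there is the extra term $\xi T_{a^{-1}g}$. The second case occurs exactly when the wall between $\mathbf g$ and $gs\fa$ separates $\mathbf g$ from $\mathbf a$, that is, when a fold at this panel is positive. Expanding along the word for $x$ gives the first formula. For the second, take $a=yt^{-k\varpi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Independence of the word follows from Lemma~\ref{lem:galleries}. Choose an alcove in the strip with a panel on $H$, and translate it far along the chimney. We obtain an alcove $\mathbf a$ such that $a$ and $r_Ha=as$ satisfy the hypothesis of Lemma~\ref{lem:galleries} for $y$ and $r_Hy$, respectively. Here $s$ is simple and $\ell(as)>\ell(a)$, so $T_{(as)^{-1}}=T_sT_{a^{-1}}$. If $\mathbf z$ is on the same side of $H$ as $\mathbf a$, then $T_sT_{a^{-1}z}=T_{(as)^{-1}z}$. Otherwise there is the extra term $\xi T_{a^{-1}z}=\xi T_{(as)^{-1}r_Hz}$. Now compare coefficients.
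\end{proof}

\begin{remark}
Multiplicities in vertex shadows are finite sums of those considered here. Indeed, applying $w^{-1}$ to a gallery with first alcove $w\fa$ gives a gallery which starts at $\fa$ and is positively folded for the $(J,w^{-1}y)$-chimney.
\end{remark}

\subsection{Presentations}\label{sec:presentations}

A \emph{presentation} of $x\in W$ is a triple $(u,\lambda,w)$, with $u,w\in W_0$ and $\lambda$ dominant, such that $x=ut^\lambda w^{-1}$ and
\[
T_x=T_uX^\lambda T_w^{-1}.
\]
Every $x$ has one. To see this, choose $u$ so that the alcove of $x'=u^{-1}x=t^\lambda w^{-1}$ is dominant. Then $\ell(x)=\ell(u)+\ell(x')$. Each wall separating $x'\fa$ from $t^\lambda\fa$ contains $\lambda$ but not the origin, and so it separates $t^\lambda\fa$ from $\fa$. Thus $\ell(t^\lambda)=\ell(x')+\ell(w)$, as required. This argument also shows that if $\lambda\in R^\vee$ is regular dominant, then $(u,\lambda,w)$ is a presentation for all $u,w\in W_0$.

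Put $\epsilon_j=-1$ if the letter $s_j$ is negative, and $\epsilon_j=1$ otherwise. Let $B_i$ be the ordered product of the elements $T_{s_j}^{\epsilon_j}$ over the letters of $b_i$. Then $T_{w_i}B_i=T_{u_{i+1}}$, and therefore
\begin{equation}\label{eq:cyclic}
T_{u_1}^{-1}\,(T_{x_1}T_{x_2}T_{x_3})\,T_{u_1}=X^{\lambda_1}B_1X^{\lambda_2}B_2X^{\lambda_3}B_3.
\end{equation}

\begin{lemma}\label{lem:base}
If the strip of a chimney contains $\fa$, then $y$ and the presentation of $x_1$ can be chosen so that \textup{(G2)} holds. Every chimney is obtained from such a chimney by finitely many steps as in Theorem~\ref{thm:recursion}.
\end{lemma}

\begin{proof}
The strips of the chimneys with a given direction are the chambers of a reflection arrangement, and exactly one of them contains $\fa$. A minimal gallery in this arrangement gives the second claim.

The strip containing $\fa$ belongs to the $(J,y)$-chimney for some $y\in W_0$ which is shortest in $yW_J$. The alcove of $x_1=t^{k\varpi}y^{-1}$ is then dominant, so $(1,k\varpi,y)$ is a presentation. For $a\in W_J$, the element $T_a$ commutes with $X^{k\varpi}$, and $T_{ya}=T_yT_a$. Hence $(a,k\varpi,ya)$ is also a presentation. Choose $a$ to make $b_1=a^{-1}y^{-1}u_2$ shortest.
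\end{proof}

\section{A trace formula}\label{sec:trace}

We now replace $\tau$ by a trace which can be computed geometrically. For $g\in\cH$, let $\tr(g)\in R^{W_0}$ be the trace of $g$ on the free $R^{W_0}$-module $R$, and put
\[
\tau'(g)=v^{-2N}\langle\tr(g)\,\Delta^{-1}\rangle .
\]
This is again a trace on $\cH$. By \eqref{eq:action}, each $T_s^{\pm1}$ acts by a matrix whose entries have degree at most one in $v$. So \eqref{eq:cyclic} gives, for any three elements of $W$,
\begin{equation}\label{eq:bound2}
\deg\tau'(T_{x_1}T_{x_2}T_{x_3})\le l-2N\le N.
\end{equation}

\begin{lemma}\label{lem:ideal}
The traces $\tau$ and $\tau'$ agree on the two-sided ideal $\cH e\cH$, and this ideal contains $\theta$.
\end{lemma}

\begin{proof}
The idempotent $e$ projects $R$ onto $R^{W_0}$, so $\tr(\varphi e)=\varphi$ for $\varphi\in R^{W_0}$. By \eqref{eq:macdonald}, the two traces agree on $e\cH e$. They therefore agree on $geg'$, at which they take the same values as at $eg'ge$.

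By \eqref{eq:dual} we have $\sum_j\varphi_j\,\pi(\varphi_j'\theta\varphi)=\theta\varphi$ for all $\varphi\in R$. By \eqref{eq:action} and faithfulness, $\sum_j\varphi_je\varphi'_j$ is a nonzero scalar multiple of $\theta$.
\end{proof}

\begin{prop}\label{prop:trace}
Let $h$ be the Coxeter number, and suppose $\reg(\lambda_2)>(N+1)h$. Then for every chimney and every $z$,
\[
\deg\bigl(m_{J,y}(x,z)-\tau'(T_{x_1}T_{x_2}T_{x_3})\bigr)<-N .
\]
In particular, no gallery counted by $m_{J,y}(x,z)$ has more than $l-2N$ folds.
\end{prop}

Since $m_{J,y}(x,z)$ is a polynomial in $v-v^{-1}$ of degree at most $N$, it involves no power of $v$ below $v^{-N}$. So the proposition determines it completely.

\begin{proof}
By Lemma~\ref{lem:ideal}, $X^{\lambda_2}$ is congruent to $X^{\lambda_2}(1-\theta)^{N+1}$ modulo $\cH e\cH$. Each monomial of $1-\theta$ is $X^{-\kappa}$, with $\kappa$ a sum of distinct positive coroots, and its coefficient has degree at most $-2$. Let $\rho^\vee$ be half the sum of the positive coroots. Since $\rho^\vee-\kappa$ lies in the convex hull of $W_0\rho^\vee$, we have $\langle\alpha_j,\kappa\rangle\le h$ for all $j$. Consequently
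\[
X^{\lambda_2}(1-\theta)^{N+1}=\sum_\mu c_\mu X^\mu,
\]
where each $\mu\in R^\vee$ is regular dominant and $\deg c_\mu\le-2N-2$. Each $T_{u_2}X^\mu T_{w_2}^{-1}$ is a standard basis element $T_{x_\mu}$. Hence
\[
(\tau-\tau')(T_{x_1}T_{x_2}T_{x_3})=\sum_\mu c_\mu\,(\tau-\tau')(T_{x_1}T_{x_\mu}T_{x_3}).
\]
By \eqref{eq:bound} and \eqref{eq:bound2}, this has degree at most $-N-2$. The first claim now follows from Lemma~\ref{lem:galleries}, and the second from \eqref{eq:bound2}.
\end{proof}

\section{Positively folded galleries and closed chains}\label{sec:chains}

In this section we prove Theorem~\ref{thm:main}. We write the trace as an Euler characteristic in Section~\ref{sec:lefschetz}, and restrict it to the stable locus in Section~\ref{sec:restrict}.

\subsection{The trace as an Euler characteristic}\label{sec:lefschetz}

Let $\cT$ be the variety of chains $(f_0,\dots,f_l)$ of type $(s_1,\dots,s_l)$, not required to be closed. It is a tower of $\mathbb P^1$-bundles over $\cB$. Write $\pr_j:\cT\to\cB$ for the projections, and $\sigma:\cT\to\cB^3$ for the map to the corners. The divisors $D_j=\{f_{j-1}=f_j\}$ come from sections of the successive bundles, so $D=\sum_j D_j$ has simple normal crossings. Let $\omega_j$ be the relative cotangent bundle of the $j$th step with a logarithmic pole along $D_j$. Then in $K_{\hG}(\cT)$,
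\begin{equation}\label{eq:logT}
[\Omega^1_\cT(\log D)]=\pr_0^*[\Omega^1_\cB]+\sum_{j=1}^l[\omega_j].
\end{equation}
Put
\[
\cK=[\cO(-D^-)]\prod_{j=1}^l\bigl(v-v^{-1}[\omega_j]\bigr),\qquad
\Xi=\sigma_*\bigl(\cK\cdot(\pr_0,\pr_l)^*[\cO_{\mathrm{diag}}]\bigr).
\]
The class $\Xi\in K_{\hG}(\cB^3)[v^{\pm1}]$ depends on the word and its signs, but not on $\bl$.

\begin{lemma}\label{lem:lefschetz}
We have $\tr(T_{x_1}T_{x_2}T_{x_3})=\chi(\cB^3,\Xi\cdot\cL_\bl)$.
\end{lemma}

\begin{proof}
First consider a single step, of type $s=s_\alpha$. The residue sequence gives $[\omega_1]=\pr_1^*[\cL_{-\alpha^\vee}]+[\cO_{D_1}]$. The class $[\cO_{D_1}]=1-[\cO(-D_1)]$ is the kernel of the identity operator. So \eqref{eq:action} and $T_s^{-1}=T_s-\xi$ become
\begin{align*}
T_s\varphi&=\pr_{0*}\bigl((v-v^{-1}[\omega_1])\,\pr_1^*\varphi\bigr),\\
T_s^{-1}\varphi&=\pr_{0*}\bigl([\cO(-D_1)]\,(v-v^{-1}[\omega_1])\,\pr_1^*\varphi\bigr).
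\end{align*}
By flat base change, the right side of \eqref{eq:cyclic} acts on $R$ as
\[
g:\varphi\longmapsto\pr_{0*}(\cK\cdot\sigma^*\cL_\bl\cdot\pr_l^*\varphi).
\]
By \eqref{eq:dual}, its trace is
\[
\sum_j\pi(\varphi'_j\cdot g\varphi_j)=\chi\bigl(\cT,\ \cK\cdot\sigma^*\cL_\bl\cdot(\pr_0,\pr_l)^*[\cO_{\mathrm{diag}}]\bigr).
\]
Now apply the projection formula.
\end{proof}

\subsection{Restriction to stable chains}\label{sec:restrict}

Assume $\gap(\bl)>0$. Let $\cX\subseteq\sigma^{-1}(U)$ be the subscheme defined by $f_0=f_l$, so that $\cM=[\cX/\hG]$.

\begin{lemma}\label{lem:smooth}
On $\sigma^{-1}(U)$, the map $(\pr_0,\pr_l)$ is transverse to the diagonal, and so is its restriction to every intersection of divisors $D_j$. Hence $\cM$ is empty or a smooth proper Deligne--Mumford stack of dimension $d$, and $D$ has simple normal crossings on it. Moreover
\begin{equation}\label{eq:restrictK}
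\cK|_\cX=v^{2N}\,\xi^n\,\Delta\cdot\sum_{p=0}^d(-1)^pv^{d-2p}\,[\Omega^p_\cM(\log D)(-D^-)].
\end{equation}
\end{lemma}

\begin{proof}
Fix a point of $\cX$, and let $\mathfrak b_j\subset\hg$ be the stabilizer of $f_j$. An element of $\mathfrak b_j$ gives a tangent vector to $\cT$ which fixes $f_0,\dots,f_j$ and moves $f_{j+1},\dots,f_l$ together. This vector is tangent to each divisor $D_{j'}$ through the point. Its image in the normal space to the diagonal is the class of the given element in $\hg/\mathfrak b_0$. It therefore suffices to show that $\sum_j\mathfrak b_j=\hg$. The orthogonal complement of this sum for the Killing form lies in $\bigcap_j\mathfrak b_j$. This intersection is zero, since the corners have finite stabilizer.

Thus $\cX$ is smooth of dimension $l$, and $\dim\hG=2N+n$. Since $\cX$ is projective over $U$, the stack $\cM$ is proper and Deligne--Mumford. The conormal bundle of $\cX$ is $\pr_0^*\Omega^1_\cB$, so \eqref{eq:logT} gives $[\Omega^1_\cX(\log D)]=\sum_j[\omega_j]$. The action of $\hG$ preserves $D$ and has finite stabilizers, so $\hg\otimes\cO_\cX$ is a subbundle of the logarithmic tangent bundle. Hence
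\[
\sum_j[\omega_j]=[\Omega^1_\cM(\log D)]+[\hg^*].
\]
Apply the operation $E\mapsto\sum_p(-v^{-2})^p\Lambda^pE$, which takes sums to products and takes $\hg^*$ to $(1-v^{-2})^n\Delta$. Multiplying by $v^l[\cO(-D^-)]$ gives \eqref{eq:restrictK}.
\end{proof}

\begin{lemma}\label{lem:window}
Let $E$ be an equivariant vector bundle on $\cB^3$. If $\gap(\bl)$ is sufficiently large in terms of $E$, then $H^*(\cB^3,E\otimes\cL_\bl)^{\hG}\cong H^*(U,E\otimes\cL_\bl)^{\hG}$.
\end{lemma}

\begin{proof}
Put $\lambda'_i=\lambda_i+\rho^\vee$. For large $\gap(\bl)$, the regular triple $\bl'$ has the same stable locus, and $\gap(\bl')\ge\gap(\bl)-C$. Let $\beta$ be as in \eqref{eq:beta}, and choose a fundamental weight $\omega$ which occurs in $\beta$ with positive coefficient. Then $\omega$ is central in the centralizer of $\beta$. Within this centralizer we can conjugate each summand of \eqref{eq:beta} into the Cartan subalgebra, without changing its pairing with $\omega$. Hence $\langle\omega,\beta\rangle$ is a Horn form of $\bl'$, and so $|\beta|\ge c\gap(\bl')$.

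Every component of the fixed locus of $\beta$ contains one of the finitely many torus-fixed points of $\cB^3$. So the weights of $\beta$ on $E\otimes\cL_\bl$ along $Z_\beta$ are at least $|\beta|^2-C_E|\beta|$, where $C_E$ depends only on $E$. They are positive when $\gap(\bl)$ is large, and Theorem~\ref{thm:teleman} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The geometric assertions are in Lemma~\ref{lem:smooth}. By Lemma~\ref{lem:lefschetz},
\[
\tau'(T_{x_1}T_{x_2}T_{x_3})=\chi\bigl(\cB^3,\ v^{-2N}\Delta^{-1}\,\Xi\cdot\cL_\bl\bigr)^{\hG}.
\]
Consider the coefficients of $v^j$ with $j\ge-N$ in $v^{-2N}\Delta^{-1}\Xi$. As the word and its signs vary, these are finitely many classes, each a difference of equivariant vector bundles. For large $\delta_0$, Lemma~\ref{lem:window} lets us replace $\cB^3$ by $U$ in these coefficients.

Over $U$, transversality gives $(\pr_0,\pr_l)^*[\cO_{\mathrm{diag}}]=[\cO_\cX]$. By \eqref{eq:restrictK}, the Euler characteristic over $U$ is therefore the right side of \eqref{eq:main}. Taking also $\delta_0>(N+1)h$, we conclude from Proposition~\ref{prop:trace} that the two sides of \eqref{eq:main} have the same coefficient of $v^j$ for all $j\ge-N$. Neither side has lower terms, by \eqref{eq:bound} and because $n+d=l-2N\le N$.
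\end{proof}

\section{Volumes and double cosets}\label{sec:generic}

We now deduce Theorem~\ref{thm:generic}. Put $E_p=\Omega^p_\cM(\log D)(-D^-)$.

\begin{prop}\label{prop:volume}
Suppose that the data are $\delta$-generic with $\delta$ large, and let $Z$ be a connected component of $\cM$. If $Z$ is not integral, then $\chi(Z,E_p\otimes\cL_\bl)=0$. If $Z$ is integral, then its contribution $\vol_Z$ to $\vol(\bl)$ is positive, and
\[
\chi(Z,E_p\otimes\cL_\bl)=\binom dp\vol_Z\,\bigl(1+O(\delta^{-1})\bigr).
\]
\end{prop}

\begin{proof}
Since $Z$ is smooth and connected, its generic stabilizer occurs at each point as the subgroup of the stabilizer which acts trivially on the tangent space. This subgroup acts trivially on $E_p$. If it acts nontrivially on $\cL_\bl$, then $E_p\otimes\cL_\bl$ has zero direct image on the coarse space. This proves the first claim.

Let $Z$ be integral. Let $\mathcal P$ be the partial flag variety on which $\cL_{\lambda_1}$ is ample, and let $M$ be the GIT quotient of $\mathcal P\times\cB\times\cB$ for $\cL_\bl$. A chain outside $D$ is determined by its corners, because the three words are reduced. By (G2), its corner $f^1$ is the flag closest to $f^2$ in its fiber over $\mathcal P$. So $\cX\setminus D$ injects into $\mathcal P\times\cB\times\cB$. Hence the proper map $\psi:Z\to M$ takes the coarse space of $Z$ birationally onto a subvariety $\overline Z$ of dimension $d$. As $\cL_\bl$ descends to an ample rational class on $M$, we get $\vol_Z=\cL_\bl^d\cdot\overline Z/d!>0$.

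The weights which are ample on $\mathcal P\times\cB\times\cB$ and have the same signs of Horn forms as $\bl$ make up an open convex cone. Only finitely many such cones and components $Z$ occur, so we may fix both. Fix an ample line bundle $\cA$ on $M$ which comes from a weight in this cone. The distance from $\bl$ to the boundary of the cone is at least a constant times $\delta$. Therefore $\cL_\bl-c\delta\cA$ is ample on $M$.

Let $r$ be a common multiple of the orders of the stabilizers of stable points. Write $\bl=r\boldsymbol\mu+\boldsymbol\kappa$ in the Picard group of $\mathcal P\times\cB\times\cB$, with $\boldsymbol\kappa$ in a fixed finite set. Then $\cL_{r\boldsymbol\mu}$ descends to a line bundle $\cN$ on $M$. Its class lies between $(1-C/\delta)\cL_\bl$ and $(1+C/\delta)\cL_\bl$ in the order given by nef classes. By the projection formula and Riemann--Roch \cite[Chapter 18]{Fulton},
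\[
\chi(Z,E_p\otimes\cL_\bl)=\chi\bigl(\overline Z,\ R\psi_*(E_p\otimes\cL_{\boldsymbol\kappa})\otimes\cN\bigr)=\sum_{j=0}^d\frac{\cN^j\cdot\zeta_j}{j!}.
\]
Here the $\zeta_j$ are rational $j$-cycles on $\overline Z$, drawn from a finite set. Since $Z$ is integral, the direct image has generic rank $\binom dp$, so $\zeta_d=\binom dp[\overline Z]$.

It remains to bound the terms with $j<d$. A fixed $j$-dimensional subvariety $V\subset\overline Z$ is a component of a proper intersection of $\overline Z$ with $d-j$ members of some multiple of $\cA$. Hence
\[
0\le\cN^j\cdot V\le C\,\cL_\bl^j\,\cA^{d-j}\cdot\overline Z\le C\,(c\delta)^{j-d}\,\cL_\bl^d\cdot\overline Z .
\]
So these terms are $O(\delta^{-1}\vol_Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We have $\sum_p(-1)^p\binom dpv^{d-2p}=\xi^d$. So Theorem~\ref{thm:main} and Proposition~\ref{prop:volume} give
\begin{equation}\label{eq:asymptotic}
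m_{J,y}(x,z)=\vol(\bl)\,\bigl(\xi^{\,l-2N}+\varepsilon(\xi)\bigr),
\end{equation}
where $\varepsilon$ is a polynomial of degree at most $l-2N$ with coefficients $O(\delta^{-1})$. For large $\delta$, this is nonzero exactly when $\cM$ has an integral component.

By the Kempf--Ness theorem \cite{Kirwan}, the orbits of Hermitian triangles are exactly the orbits of the corners of chains in $\cX\setminus D$. Such a chain has the same stabilizer as its corners. A general point of an integral component therefore gives an integral Hermitian triangle. Conversely, an integral Hermitian triangle lies on an integral component, since its stabilizer contains the generic one. This proves the criterion for membership in the shadow.

By \cite[Theorem 1.2]{MNST}, a gallery with $f$ folds and $a$ crossings from the negative to the positive side accounts for $q^a(q-1)^f$ points of $Y_{J,y}(x,z)$ over $\mathbb F_q$. If it has $a'$ crossings in the other direction, then $a+a'+f=\ell(x)$. Measuring distances from $yt^{-k\varpi}\fa$ gives $a-a'=\ell(x_3)-\ell(x_1)$. Hence
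\[
\#Y_{J,y}(x,z)(\mathbb F_q)=v^{\ell(x)+\ell(x_3)-\ell(x_1)}\,m_{J,y}(x,z)\qquad\text{for }v=q^{1/2},
\]
and likewise over all finite extensions of $\mathbb F_q$. By the Lang--Weil estimates, the degree of this polynomial in $q$ is the dimension, and its leading coefficient is the number of top-dimensional components. So (1) and (2) follow from \eqref{eq:asymptotic}.

In type $\tilde A_n$, the stabilizer of a triple of flags in $\mathrm{GL}_{n+1}$ is the unit group of an algebra, and so is connected. A finite stabilizer in $\mathrm{SL}_{n+1}$ is therefore central. It acts trivially on $\cL_\bl$, because each $\lambda_i$ lies in $R^\vee$.
\end{proof}

Theorem~\ref{thm:main} also describes the galleries which have few folds. We record the result in the case where no orbifold points occur.

\begin{corollary}\label{cor:chern}
In type $\tilde A_n$, under the hypotheses of Theorem~\ref{thm:main}, let $Z$ be the coarse space of $\cM$. For $0\le j\le d$, the number of galleries with $n+j$ folds is
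\[
\frac1{j!}\int_Zc_{d-j}\bigl(T_Z(-\log D)\bigr)\,c_1(\cL_\bl)^j+O(|\bl|^{j-1}).
\]
No gallery has fewer than $n$ folds, and the number with exactly $n$ folds equals the topological Euler characteristic of $Z\setminus D$.
\end{corollary}

\begin{proof}
All stabilizers are central, so $Z$ is smooth and the bundles in \eqref{eq:main} descend to it. Let $\eta_1,\dots,\eta_d$ be the Chern roots of $T_Z(-\log D)$. By Hirzebruch--Riemann--Roch,
\[
m_{J,y}(x,z)=\xi^n\int_Z\prod_{a=1}^d\bigl(\xi+v^{-1}(1-\exp(-\eta_a))\bigr)\,\exp\bigl(c_1(\cL_\bl)-D^-\bigr)\operatorname{td}(Z).
\]
Expand at $v=1$ in powers of $\xi$. Each factor of the product is $\xi+\eta_a$ plus terms of higher total degree in $\xi$ and $\eta_a$. So the coefficient of $\xi^j$ in the product is $c_{d-j}(T_Z(-\log D))$ plus classes of higher degree. This gives the formula, with no error term when $j=0$. Finally, the top Chern number of $T_Z(-\log D)$ is the Euler characteristic of $Z\setminus D$.
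\end{proof}

\section{Examples in rank two}\label{sec:examples}

In both examples the three side lengths are regular, and the data are $\delta$-generic with $\delta$ large.

\begin{example}[Type $\tilde A_2$]
Here $d=l-8$, so there are only two ways for the multiplicity to be nonzero.

If one of the $b_i$ has length two and the others equal $w_0$, then the triples of flags in these positions form a single orbit. So $m_{J,y}(x,z)$ is $\xi^2$ if this orbit is stable, and is zero otherwise.

If all $b_i$ equal $w_0$ and $\bl$ satisfies Horn's inequalities, then the triple ratio identifies the coarse space of $\cM$ with $\mathbb P^1$, and $D=\{0,\infty\}$. Thus $\Omega^1(\log D)$ is trivial, and
\[
m_{J,y}(x,z)=\Bigl(\dim\bigl(V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3}\bigr)^{\mathrm{SL}_3}-\deg D^-\Bigr)\,\xi^3,
\]
where $V_\lambda$ is the irreducible representation of highest weight $\lambda$ and $\deg D^-\in\{0,1,2\}$.
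\end{example}

\begin{example}[Holes in type $\tilde C_2$]
Let $s$ and $s'$ be the simple reflections of $W_0$ with short and long coroot, respectively. Take $J=\emptyset$ and $y=1$, so that $b_3=w_0$. Choose the chamber of $\mathbf x$ and the finite part of $z=t^\zeta w$ so that $b_1=b_2=s'ss'$. Then $l=10$ and $d=0$.

Once the opposite flags $f^1$ and $f^3$ are fixed, $f^2$ ranges over the dense torus orbit in the Richardson surface of the interval $[s,s'ss']$. The torus acts on this surface through two orthogonal long coroots, which span a sublattice $R'$ of index two in $R^\vee$. The orbit is stable exactly when $\zeta$ lies inside the rectangle with vertices $a\lambda_2$, for $a\in[s,s'ss']$. It is integral exactly when $\zeta-\lambda_2\in R'$.

So, away from the walls, half of the alcoves $t^\zeta w\fa$ in this rectangle have multiplicity one, and the other half are missing from the shadow. The integrality condition in Theorem~\ref{thm:generic} therefore cannot be dropped.
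\end{example}

\end{document}
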